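\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Eigenvalue decay in several variables]
{Eigenvalue decay for concentration operators and Landau Hamiltonians in several variables}
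\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of decay of the singular values of the Fourier--Laplace
kernel between two compact sets in any dimension. The sets enter through their
transfinite diameters. This extends to several variables Widom's formula for time
and frequency limiting operators and the capacity formula of Filonov and Pushnitski
for Landau levels. For a convex frequency set we also count the eigenvalues above a
level which is exponentially small in the bandwidth. The count is a
Monge--Amp\`ere mass.
\end{abstract}

\maketitle

\section{Introduction}

A function and its Fourier transform cannot both have compact support, and the
eigenvalues studied here give a quantitative form of this fact.
Let $\Omega,\Gamma\subset\R^d$ be bounded open sets, let $c\geq1$, and let
$\mathcal F$ be the Fourier transform. Denote by
$\lambda_1(c)\geq\lambda_2(c)\geq\cdots$ the positive eigenvalues of the
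{\em concentration operator}
\begin{equation*}
 \mathbf 1_\Omega\,\mathcal F^{-1}\,\mathbf 1_{c\Gamma}\,\mathcal F\,\mathbf 1_\Omega .
\end{equation*}
For $\Omega=\Gamma=(-1,1)$ and fixed $c$, a theorem of Widom \cite{Wid64} gives
\begin{equation}\label{Widom}
 \lambda_n(c)=\Big(\big(\tfrac e4+o(1)\big)\frac cn\Big)^{2n}.
\end{equation}
The case where $c$ grows with $n$ is treated in \cite{Sle65} and \cite{BK17}.
Balls can be handled by separation of variables \cite{Sle64}.
For general sets in $\R^d$ much is known about the transition of the eigenvalues
from $1$ to $0$ (see \cite{Lan75}, \cite{Sob13}, \cite{MRS24}).
To our knowledge, no analogue of (\ref{Widom}) has been obtained for such sets.

The same question occurs for a charged particle in a constant magnetic field in
$\R^{2d}$. A compactly supported perturbation splits each Landau level into a
cluster of eigenvalues. The leading term of their counting function was found by
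Raikov and Warzel \cite{RW02} for $d=1$, and by Melgaard and Rozenblum \cite{MR03}
for all $d$. This term does not depend on the support of the perturbation.
For $d=1$, Filonov and Pushnitski \cite{FP06} showed that the support appears in a
finer term, through its logarithmic capacity (see also \cite{Par99}, and
\cite{PR07} for obstacles). For $d\geq2$ the results of \cite{MR03}, \cite{Per09}
and \cite{GKP16} give the leading term only.

We answer both questions by one theorem. It concerns the following measures.

\begin{dfn}\label{admissible}
Let $\Pol_k$ be the space of polynomials on $\C^d$ of degree at most $k$.
A non-zero finite positive measure $\mu$ with compact support $K\subset\C^d$ is
{\em admissible} if for every $\varepsilon>0$ there are an open set $U\supset K$
in $\C^d$ and a constant $C$ such that
\begin{equation}\label{BM}
 \sup_U\abs p\leq Ce^{\varepsilon k}\norm p_{L^2(\mu)}
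 \qquad(k\geq0,\ p\in\Pol_k).
\end{equation}
For two admissible measures $\mu,\nu$ we denote by
$\sigma_1(c)\geq\sigma_2(c)\geq\cdots$ the singular values of
\begin{equation*}
 A_c:L^2(\nu)\to L^2(\mu),\qquad
 A_cf(z)=\int e^{c\,z\cdot\overline w}f(w)\,d\nu(w).
\end{equation*}
$\hfill\Box$
\end{dfn}

Condition (\ref{BM}) is a Bernstein--Markov inequality. It holds for the Lebesgue
measure on a bounded Lipschitz domain in $\R^d$ or in $\C^d$
(Theorem \ref{cone theorem}). Let $\delta(K)$ be the transfinite diameter of $K$
(Definition \ref{transfinite diameter}), and put
\begin{equation*}
 \gamma_d:=\exp\Big(1+\frac12+\cdots+\frac1d\Big).
\end{equation*}

\begin{thm}\label{Main Theorem}
Let $\mu,\nu$ be admissible measures with supports $K,K'$, and write
$m=(d!\,n)^{1/d}$. Then, as $m/c\to\infty$ with $c\geq1$,
\begin{equation*}
 \sigma_n(c)=\Big(\big(\gamma_d\,\delta(K)\delta(K')+o(1)\big)\frac cm\Big)^{m}.
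\end{equation*}
\end{thm}

We say that a non-empty bounded open subset $\Omega$ of a Euclidean space satisfies
the {\em cone condition} if there is a non-degenerate closed parallelepiped $Q_0$
such that every point of $\overline\Omega$ lies in a congruent copy of $Q_0$ whose
interior is contained in $\Omega$. Bounded Lipschitz domains and finite unions of
balls have this property.

\begin{cor}\label{Widom in several variables}
Let $\Omega,\Gamma\subset\R^d$ satisfy the cone condition. In the limit of
Theorem \ref{Main Theorem},
\begin{equation*}
 \lambda_n(c)=\Big(\big(\gamma_d\,\delta(\overline\Omega)\delta(\overline\Gamma)
   +o(1)\big)\frac cm\Big)^{2m}.
\end{equation*}
In the same limit, the $n$-th eigenvalue of the Gaussian kernel
$e^{-c\abs{x-y}^2/2}$ on $L^2(\Omega)$ is
$\big((\gamma_d\,\delta(\overline\Omega)^2+o(1))c/m\big)^m$.
\end{cor}

Since $\gamma_1=e$ and $\delta([-1,1])=1/2$, this contains (\ref{Widom}).
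Next let $b_1,\dots,b_d>0$ and consider the Landau Hamiltonian
\begin{equation*}
 H=\sum_{j=1}^d\Big[\big(-i\partial_{x_j}+\tfrac12b_jy_j\big)^2
  +\big(-i\partial_{y_j}-\tfrac12b_jx_j\big)^2\Big]
\end{equation*}
on $L^2(\R^{2d})$. We identify $\R^{2d}$ with $\C^d$ by
$z_j=\sqrt{b_j/2}\,(x_j+iy_j)$. The spectrum of $H$ consists of the levels
$\Lambda=\sum_jb_j(2\beta_j+1)$, $\beta\in\Z_{\geq0}^d$. Fix a level $\Lambda$, and
let $\kappa$ be the number of $\beta$ which give it.

\begin{thm}\label{Landau}
Let $\Omega\subset\C^d$ satisfy the cone condition. Let $V$ be a bounded measurable
function which vanishes outside $\Omega$ and has a positive lower bound on each
compact subset of $\Omega$. Fix a small $\tau>0$ and consider one of the following
families, counted with multiplicity.
\begin{itemize}
 \item[$(1)$] The eigenvalues of $H+V$ in $(\Lambda,\Lambda+\tau)$.
 \item[$(2)$] The eigenvalues of $H-V$ in $(\Lambda-\tau,\Lambda)$.
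 \item[$(3)$] The Dirichlet eigenvalues of $H$ on $\C^d\setminus\overline\Omega$
   in $(\Lambda,\Lambda+\tau)$.
\end{itemize}
If $e_1\geq e_2\geq\cdots$ are their distances from $\Lambda$, then
\begin{equation*}
 e_n=\Big(\frac{\gamma_d\,\delta(\overline\Omega)^2+o(1)}{m}\Big)^m,
 \qquad m=(d!\,n/\kappa)^{1/d}\to\infty .
\end{equation*}
Consequently, as $E\to\infty$,
\begin{equation*}
 \#\{n\mid e_n>e^{-E}\}=\frac\kappa{d!}\Big(\frac E{\log E}\Big)^d
 \bigg(1+d\,\frac{\log\log E+\log\big(\gamma_d\,\delta(\overline\Omega)^2\big)+o(1)}
 {\log E}\bigg).
\end{equation*}
\end{thm}

Corollary \ref{Widom in several variables} describes $\lambda_n(c)$ when $n$ is much
larger than $c^d$. When $n$ is comparable to $c^d$ the transfinite diameter has to
be replaced by an envelope. For a bounded convex set $\Gamma$ put
$h_\Gamma(z):=\sup_{\xi\in\Gamma}(-\xi\cdot\Im z)$. For $t>0$ let $u_t$ be the upper
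semicontinuous regularization of
\begin{equation}\label{envelope}
 \sup\{u\mid u\text{ is plurisubharmonic on }\C^d,\ u\leq h_\Gamma,\
   u\leq-t\text{ on }\Omega\}.
\end{equation}
We write $\MA(u):=(\frac i\pi\partial\bar\partial u)^d$.

\begin{thm}\label{counting}
Let $\Omega\subset\R^d$ satisfy the cone condition and let $\Gamma$ be a non-empty
bounded convex open set. For every $t>0$,
\begin{equation*}
 \lim_{c\to\infty}\frac{\#\{n\mid\lambda_n(c)>e^{-2tc}\}}{c^d/d!}
 =\int_{\overline\Omega}\MA(u_t).
\end{equation*}
\end{thm}

We now describe the proof of Theorem \ref{Main Theorem}. As in \cite{FP06}, we
compare the operator with orthogonal polynomials. In one variable each degree
carries one singular value. In several variables the degree $m$ carries about
$m^{d-1}$ of them, and their logarithms can spread over an interval of length
comparable to $m$. So about $m/\log(m/c)$ consecutive degrees are mixed. (They
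separate in the limit $c\to0$ with $n$ fixed, which is studied in \cite{BU21}.)
Hence a determinant gives only an average of the quantities we want. We prove that
these quantities are almost monotone in $n$, by multiplying by a power of a
coordinate. The average then determines each of them. The scheme of combining a
one-sided estimate with an identity of total masses is familiar from Berman's work
on Bergman kernels \cite{Ber09}.

Theorem \ref{counting} is reduced by sampling to a periodic problem, to which the
equidistribution theorem of \cite{BBW11} applies. Bergman kernel asymptotics were
used in a related way by Bandtlow and Nivoche \cite{BN22} for the Kolmogorov widths
of bounded holomorphic functions. All our applications need the following
polynomial inequality.

\begin{thm}\label{cone theorem}
Let $\Omega$ be an open subset of $\R^d$ or of $\C^d$ which satisfies the cone
condition, and let $V\in L^1(\Omega)$ be positive almost everywhere. For every
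$\varepsilon>0$ there are a compact set $\Omega'\subset\Omega$, an open set
$U\supset\overline\Omega$ in $\C^d$ and a constant $C$ such that
\begin{equation*}
 \sup_U\abs p\leq Ce^{\varepsilon k}\Big(\int_{\Omega'}\abs p^2V\,dx\Big)^{1/2}
 \qquad(k\geq0,\ p\in\Pol_k).
\end{equation*}
In particular $V\,dx$ is admissible.
\end{thm}

Inequalities of this kind are well known. We give a short proof of this version in
section 6.

\begin{rem}
The eigenvalues $\lambda_n(c)$ are symmetric in $\Omega$ and $\Gamma$, so
Theorem \ref{counting} applies as soon as one of the two sets is convex and the
other satisfies the cone condition. We do not know whether the limit exists when
neither is convex. The other results need no convexity.
$\hfill\Box$
\end{rem}

\section{Transfinite diameter and equilibrium measure}

This section collects the results of pluripotential theory which we use. Put
$\Pol_{-1}=0$, $N_k=\dim\Pol_k$ and $D_k=N_k-N_{k-1}$.

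\begin{dfn}\label{transfinite diameter}
The {\em transfinite diameter} of a compact set $K\subset\C^d$ is
\begin{equation*}
 \delta(K):=\lim_{k\to\infty}\ \max_{\zeta_1,\dots,\zeta_{N_k}\in K}
 \abs{\det(\zeta_i^\alpha)_{1\leq i\leq N_k,\,\abs\alpha\leq k}}
 ^{1/\sum_{j\leq k}jD_j}.
\end{equation*}
For $d=1$ it is the logarithmic capacity.
$\hfill\Box$
\end{dfn}

Order the monomials by degree, and lexicographically within each degree.
Let $\tau_\alpha(K)$ be the distance from $z^\alpha$ to the span of the preceding
monomials in the supremum norm on $K$. Define $\tau_\alpha(\mu)$ in the same way
with the norm of $L^2(\mu)$.

\begin{thm}[Zaharjuta \cite{Zah75}]\label{Zaharjuta}
The limit $\delta(K)$ exists, and
\begin{equation*}
 \delta(K)=\lim_{k\to\infty}\Big(\prod_{\abs\alpha=k}\tau_\alpha(K)\Big)^{1/(kD_k)}.
\end{equation*}
\end{thm}

Let $\mu$ be admissible with support $K$. For $p=\sum p_\alpha z^\alpha$ put
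$\norm p_0^2=\sum\abs{p_\alpha}^2$. The set $U$ in (\ref{BM}) contains a polydisc.
Cauchy's estimates there, followed by a translation to the origin, give a constant
$C_0$ with
\begin{equation}\label{crude}
 C_0^{-k}\norm p_0\leq\norm p_{L^2(\mu)}\leq C_0^k\norm p_0
 \qquad(k\geq1,\ p\in\Pol_k).
\end{equation}
By (\ref{BM}) we have
$\log\tau_\alpha(\mu)=\log\tau_\alpha(K)+o(\abs\alpha)$. Hence $\delta(K)>0$ and
\begin{equation}\label{L2 Zaharjuta}
 \frac1{kD_k}\sum_{\abs\alpha=k}\log\tau_\alpha(\mu)\to\log\delta(K).
\end{equation}
We will also need
\begin{equation}\label{entropy}
 \frac1{kD_k}\sum_{\abs\alpha=k}\log\frac{k!}{\alpha!}\to\log\gamma_d-1.
\end{equation}
Indeed, by Stirling's formula the limit is the mean of $-\sum\theta_i\log\theta_i$
over the simplex $\{\theta_i\geq0,\ \sum\theta_i=1\}$. This mean is $0$ if $d=1$.
If $d\geq2$ it is
$-d(d-1)\int_0^1\theta(1-\theta)^{d-2}\log\theta\,d\theta=\frac12+\cdots+\frac1d$.

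The rest of this section is used only in section 4. We abbreviate plurisubharmonic
to psh. The measure $\MA(u)$ is defined for locally bounded psh functions $u$. It is
weakly continuous under locally uniform convergence, and its mass on a compact set
is bounded in terms of a bound for $\abs u$ on a neighborhood (\cite{BT82}).

Let $\Delta\subset\R^d$ be a convex polytope with rational vertices and with $0$ in
its interior. Let $L$ be a positive integer, and put
\begin{equation*}
 \T:=\R^d/2\pi L\Z^d,\qquad
 E_c:=\operatorname{span}\{e^{ia\cdot z}\mid a\in c\Delta\cap L^{-1}\Z^d\}.
\end{equation*}
For a real continuous function $\varphi$ on $\T$ put
$B_c:=\sum\abs{f_i}^2e^{-2c\varphi}$, where $(f_i)$ is an orthonormal basis of $E_c$
in $L^2(\T,e^{-2c\varphi}dx)$. Let $v_\varphi$ be the regularized supremum of the
$2\pi L\Z^d$-periodic psh functions $v$ on $\C^d$ such that $v-h_\Delta$ is bounded
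above and $v\leq\varphi$ on $\R^d$. The measure $\MA(v_\varphi)$ is concentrated on
$\{x\in\R^d\mid v_\varphi(x)=\varphi(x)\}$ (see \cite{BB10}). Fix an integer
$q\geq1$ such that $qL\Delta$ has integral vertices.

\begin{thm}[\cite{BBW11}, Theorem B]\label{BBW}
Assume that for every $\varepsilon>0$ and all large $c$,
\begin{equation}\label{weighted BM}
 \sup_\T\abs fe^{-c\varphi}\leq e^{\varepsilon c}\norm{fe^{-c\varphi}}_{L^2(\T)}
 \qquad(f\in E_c).
\end{equation}
Then $d!\,c^{-d}B_c\,dx\to\MA(v_\varphi)$ weakly on $\T$ as $c\to\infty$ in $q\Z$.
\end{thm}

In \cite{BBW11} this is stated for a big line bundle on a compact manifold. Here we
take the line bundle defined by $qL\Delta$ on a smooth toric compactification of
$\C^d/2\pi L\Z^d$. The sections of its $k$-th power form $E_{kq}$.

\section{Singular value asymptotics}

We fix admissible measures $\mu,\nu$ with supports $K,K'$. The constants
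$C_0,\dots,C_3$ and $R$ depend only on $\mu$ and $\nu$. We take $R\geq1$ so that
$K$ and $K'$ lie in the open ball of radius $R$ about $0$. Put
\begin{equation*}
 w_j:=j!/c^j,\qquad\deg n:=j\quad\text{if }N_{j-1}<n\leq N_j .
\end{equation*}

\subsection{Reduction to a window of degrees}

\begin{dfn}
For $-1\leq l<k$ define a sesquilinear form on $\Pol_k/\Pol_l$ by
\begin{equation*}
 \Pi_{l,k}(p,q):=\sum_{l<\abs\alpha\leq k}\frac{\alpha!}{c^{\abs\alpha}}\,
  p_\alpha\overline{q_\alpha}.
\end{equation*}
We give the first argument the quotient norm of $L^2(\mu)$ and the second argument
the quotient norm of $L^2(\nu)$. The singular values of this form, listed in
{\em increasing} order, are denoted by $\pi^{l,k}_n$ $(N_l<n\leq N_k)$.
$\hfill\Box$
\end{dfn}

With respect to $\norm\cdot_0$ the singular values are the numbers
$\alpha!/c^{\abs\alpha}$, which lie between $d^{-k}w_{\abs\alpha}$ and
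$w_{\abs\alpha}$. The sequence $w_j$ increases for $j\geq c$. So (\ref{crude}) gives
\begin{equation}\label{rough size}
 \abs{\log\big(\pi^{l,k}_n/w_{\deg n}\big)}\leq C_1k\qquad\text{if }l\geq c.
\end{equation}

\begin{lem}\label{window}
There is a constant $C_2$ with the following property. Let $j=\deg n$ and
$3c\leq l<j\leq k$. If $w_j\geq e^{C_2k}w_l$ and $w_k\geq e^{C_2k}w_j$, then
\begin{equation*}
 1/3\leq\sigma_n(c)\,\pi^{l,k}_n\leq3 .
\end{equation*}
\end{lem}

\begin{proof}
The sequence $w_i$ is log-convex, and $w_l\geq1=w_0$ because $l\geq3c$. Hence
$w_i\leq w_l$ for $i\leq l$. By (\ref{crude}), the form $\Pi_{-1,k}$ differs from the
pull-back of $\Pi_{l,k}$ to $\Pol_k$ by a form of norm at most $C_0^{2k}w_l$. The
singular values of this pull-back are $N_l$ zeros and the numbers $\pi^{l,k}_n$. By
Weyl's inequality and (\ref{rough size}), for large $C_2$ we get
\begin{equation*}
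 \abs{\pi^{-1,k}_n-\pi^{l,k}_n}\leq C_0^{2k}w_l\leq\tfrac12\pi^{l,k}_n .
\end{equation*}

Truncating the exponential series at degree $k$ gives the operator
\begin{equation*}
 A_{c,k}f=\sum_{\abs\alpha\leq k}\frac{c^{\abs\alpha}}{\alpha!}\,
 (f,z^\alpha)_{L^2(\nu)}\,z^\alpha .
\end{equation*}
It vanishes on the orthogonal complement of $\Pol_k$, and
$\Pi_{-1,k}(A_{c,k}f,q)=(f,q)_{L^2(\nu)}$ for $f,q\in\Pol_k$. Thus on $\Pol_k$ it is
the inverse of the operator which represents $\Pi_{-1,k}$, and its $n$-th largest
singular value is $1/\pi^{-1,k}_n$. On $K\times K'$ the kernel of $A_c-A_{c,k}$ is
bounded by $R^{2k}e^{cR^2}/w_k$, and $c\leq k$. Enlarging $C_2$ and using
(\ref{rough size}) again, we get
\begin{equation*}
 \abs{\sigma_n(c)-1/\pi^{-1,k}_n}\leq\norm{A_c-A_{c,k}}\leq1/(2\pi^{-1,k}_n).
\end{equation*}
The two estimates give the lemma.
\end{proof}

For the rest of the section we fix a sequence of pairs $(M,c)$, where $M$ is an
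integer, $c\geq1$ and $M/c\to\infty$. The symbol $o(\cdot)$ refers to this sequence.
The unit of length for degrees is
\begin{equation*}
 \rho:=M/\log(M/c).
\end{equation*}
Note that $\rho\to\infty$ and $\rho=o(M)$. For fixed $T$ we have, uniformly in
$\abs{j-M}\leq T\rho$,
\begin{equation}\label{scale}
 \log\frac{w_j}{w_M}=\frac{j-M}\rho\,M+o(M),\qquad D_j=(1+o(1))D_M .
\end{equation}
Put $C_3=C_2+1$. By (\ref{scale}), if $l$ and $k$ are $M+O(\rho)$, then
Lemma \ref{window} eventually applies to every $n$ such that
\begin{equation}\label{middle}
 l+C_3\rho\leq\deg n\leq k-C_3\rho .
\end{equation}
For $\deg n=M+O(\rho)$ we define
\begin{equation*}
 x_n:=\frac1M\log\big(\sigma_n(c)\,w_{\deg n}\big),\qquad
 x_\infty:=\log\big(\gamma_d\,\delta(K)\delta(K')\big)-1 .
\end{equation*}
Choose a window which satisfies (\ref{middle}) and apply (\ref{rough size}). This
shows that for each fixed $T$ we eventually have
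\begin{equation}\label{bounded}
 \abs{x_n}\leq C_1+1\qquad\text{whenever }\abs{\deg n-M}\leq T\rho .
\end{equation}

\subsection{The average over a window}

\begin{prop}\label{average}
Fix $T>2C_3$. Let $l,k$ be $M+O(\rho)$, with $k-l=\lfloor T\rho\rfloor$. Then
\begin{equation*}
 \bigg\lvert\frac1{N_k-N_l}\sum_{N_l<n\leq N_k}x_n-x_\infty\bigg\rvert
 \leq\frac{4C_3(C_1+1)}T+o(1).
\end{equation*}
\end{prop}

\begin{proof}
The monomials with $l<\abs\alpha\leq k$ form a basis of $\Pol_k/\Pol_l$. By
Gram--Schmidt, their Gram determinant for the quotient norm of $L^2(\mu)$ is
$\prod\tau_\alpha(\mu)^2$, and likewise for $\nu$. Hence
\begin{equation*}
 \prod_{N_l<n\leq N_k}\frac{w_{\deg n}}{\pi^{l,k}_n}
 =\prod_{l<\abs\alpha\leq k}\frac{\abs\alpha!}{\alpha!}\,
  \tau_\alpha(\mu)\tau_\alpha(\nu).
\end{equation*}
By (\ref{L2 Zaharjuta}) and (\ref{entropy}), the mean of the numbers
$y_n:=M^{-1}\log(w_{\deg n}/\pi_n^{l,k})$ tends to $x_\infty$. If $n$ satisfies
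(\ref{middle}), then $\abs{x_n-y_n}\leq(\log3)/M$. By (\ref{scale}) the other indices
form a fraction $2C_3/T+o(1)$ of the total. For them
$\abs{x_n-y_n}\leq2(C_1+1)$, by (\ref{rough size}) and (\ref{bounded}).
\end{proof}

\subsection{Almost monotonicity}

We compare two windows by multiplication by $z_1^r$.

\begin{lem}\label{shift}
Let $l<k$ be $M+O(\rho)$ and fix $T$. There is an integer $b\geq0$ with
$b=o(\rho D_M)$ such that, uniformly for integers $0\leq r\leq T\rho$ and
$N_l<n\leq N_k-b$,
\begin{equation*}
 \log\pi^{l+r,k+r}_{n^*}\geq\log\pi^{l,k}_n+\frac r\rho M-o(M),\qquad
 n^*:=n+b+N_{k+r}-N_k .
\end{equation*}
\end{lem}

\begin{proof}
Consider the operator
\begin{equation*}
 Sq:=\frac1{r!}\,\partial_{z_1}^r(z_1^rq),\qquad
 Sz^\alpha=\binom{\alpha_1+r}r z^\alpha .
\end{equation*}
It acts on $\Pol_k/\Pol_l$ with determinant at least $1$, and
\begin{equation}\label{intertwining}
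 \Pi_{l+r,k+r}(z_1^rp,z_1^rq)=w_r\,\Pi_{l,k}(p,Sq).
\end{equation}

Given $\varepsilon>0$, take $U$ as in (\ref{BM}) for $\nu$. Choose $\eta>0$ so that
the closed $\eta$-neighborhood of $K'$ lies in $U$ and in the ball of radius $R$.
Cauchy's estimate in the variable $z_1$ gives
\begin{equation*}
 \sup_{K'}\abs{Sq}\leq C(R/\eta)^re^{\varepsilon k}\norm q_{L^2(\nu)}
 \qquad(q\in\Pol_k).
\end{equation*}
Here $r\leq T\rho=o(M)$ and $\varepsilon$ is arbitrary. So there are positive numbers
$\theta=o(1)$, independent of $r$, such that $S$ has norm at most $e^{\theta^2M}$ on
$\Pol_k/\Pol_l$ with the quotient norm of $L^2(\nu)$. If $b'$ of its singular values
are smaller than $e^{-\theta M}$, then
\begin{equation*}
 0\leq\log\det S\leq(N_k-N_l)\theta^2M-b'\theta M .
\end{equation*}
Thus $b'\leq b:=\lfloor\theta(N_k-N_l)\rfloor$, and $b=o(\rho D_M)$. In particular
$\norm{S^*q}\geq e^{-\theta M}\norm q$ on a subspace of codimension at most $b$.

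Write $s_i$ for the $i$-th largest singular value. If $B$ is the operator with
$\Pi_{l,k}(p,q)=(Bp,q)$, then $\Pi_{l,k}(p,Sq)=(S^*Bp,q)$. The max-min principle gives
$s_i(S^*B)\geq e^{-\theta M}s_{i+b}(B)$. Multiplication by $z_1^r$ maps
$\Pol_k/\Pol_l$ to $\Pol_{k+r}/\Pol_{l+r}$ with norm at most $R^r$, for both
measures. Therefore (\ref{intertwining}) yields
\begin{equation*}
 R^{2r}s_i(\Pi_{l+r,k+r})\geq w_re^{-\theta M}s_{i+b}(\Pi_{l,k}).
\end{equation*}
Take $i=N_k-n-b+1$. Then the two singular values are $\pi^{l+r,k+r}_{n^*}$ and
$\pi^{l,k}_n$. Finally $R^{2r}=e^{o(M)}$, and
\begin{equation*}
 \log w_r\geq r\log\frac Mc+r\log\frac r{eM}=\frac r\rho M-o(M)
\end{equation*}
because $r/M\to0$.
\end{proof}

\begin{prop}\label{monotonicity}
Fix $T$. Then $x_{n'}\leq x_n+o(1)$, uniformly for all $n\leq n'$ whose degrees lie
in $[M-T\rho,M+T\rho]$.
\end{prop}

\begin{proof}
Fix $\eta>0$. It is enough to show $x_{n'}\leq x_n+\eta+o(1)$. If
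$\deg n'-\deg n\leq\eta\rho$, this follows from $\sigma_{n'}(c)\leq\sigma_n(c)$ and
(\ref{scale}). Otherwise we apply Lemma \ref{shift} with
\begin{equation*}
 r=\lfloor\deg n'-\deg n-\eta\rho\rfloor,\qquad
 k-M=M-l=\lceil(T+C_3+1)\rho\rceil .
\end{equation*}
The condition $n\leq N_k-b$ holds eventually. By (\ref{scale}) we have
$n^*-n=rD_M+o(\rho D_M)$. Since $\rho\to\infty$, it follows that
\begin{equation*}
 \deg n^*=\deg n+r+o(\rho).
\end{equation*}
Hence eventually $n^*\leq n'$. Moreover $n$ satisfies (\ref{middle}) for the window
$(l,k)$, and $n^*$ satisfies it for the window $(l+r,k+r)$. By Lemmas \ref{window}
and \ref{shift},
\begin{equation*}
 \log\sigma_{n'}(c)\leq\log\sigma_{n^*}(c)\leq\log\sigma_n(c)-\frac r\rho M+o(M).
\end{equation*}
On the other hand $\log(w_{\deg n'}/w_{\deg n})=(r/\rho+\eta)M+o(M)$ by
(\ref{scale}). Adding the two relations gives the claim.
\end{proof}

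\begin{proof}[Proof of Theorem \ref{Main Theorem}]
Take any sequence of pairs $(n,c)$ with $c\geq1$ and $m/c\to\infty$, and put
$M=\deg n$. From $N_j=\binom{j+d}d$ we get $M\leq m\leq M+d$. So $M/c\to\infty$, and
the preceding results apply.

Fix $T>2C_3$. Every index in the window $(l,k)=(M,M+\lfloor T\rho\rfloor)$ is larger
than $n$. Every index in the window $(M-1-\lfloor T\rho\rfloor,M-1)$ is smaller than
$n$. By Proposition \ref{monotonicity}, $x_n$ lies between the averages over these
two windows, up to $o(1)$. Proposition \ref{average} gives
$\limsup\abs{x_n-x_\infty}\leq4C_3(C_1+1)/T$. As $T$ is arbitrary,
$x_n\to x_\infty$. By Stirling's formula,
\begin{equation*}
 \log\sigma_n(c)=M\log\frac cM+M(x_\infty+1)+o(M).
\end{equation*}
Replacing $M$ by $m$ changes the right hand side by $O(\log m)$, since eventually
$1\leq c\leq m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Widom in several variables}]
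Let $\mu$ and $\nu$ be the Lebesgue measures on $\Omega$ and on $-i\Gamma$. They are
admissible by Theorem \ref{cone theorem}, and
$\delta(-i\overline\Gamma)=\delta(\overline\Gamma)$. The operator $A_c$ becomes the
operator $L^2(\Gamma)\to L^2(\Omega)$ with kernel $e^{icx\cdot\xi}$. Therefore
\begin{equation}\label{lambda and sigma}
 \lambda_n(c)=(c/2\pi)^d\sigma_n(c)^2,
\end{equation}
and the first factor is $e^{o(m)}$. For the Gaussian kernel take $\nu=\mu$ and write
\begin{equation*}
 e^{-c\abs{x-y}^2/2}=e^{-c\abs x^2/2}\,e^{cx\cdot y}\,e^{-c\abs y^2/2}.
\end{equation*}
This kernel is positive definite, and the outer factors change each singular value
by a factor $e^{O(c)}=e^{o(m)}$.
\end{proof}

\section{Integral representation for the counting function}

In this section we prove Theorem \ref{counting}. A translation of $\Gamma$ does not
change $\lambda_n(c)$, and it adds a linear function of $\Im z$ to $u_t$. So we assume
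$0\in\Gamma$, and we write $h=h_\Gamma\geq0$. Note that $h-t\leq u_t\leq h$ and
$\abs{u_t-u_s}\leq\abs{t-s}$. With $\sigma_n(c)$ as in (\ref{lambda and sigma}), put
\begin{equation*}
 \cN_c(s):=\#\{n\mid\sigma_n(c)>e^{-sc}\},\qquad
 \Theta(s):=\int_{\overline\Omega}\MA(u_s).
\end{equation*}
We begin with two elementary estimates.

\begin{lem}\label{sampling}
Let $G\subset\R^d$ satisfy the cone condition, let $G'$ be a bounded open set
containing $\overline G$, and let $R,T>0$. There is $L_0$ such that for every
$\varepsilon>0$ the following holds with some constant $C$. If $c\geq1$, $L\geq L_0$,
and $g$ is an entire function with $\abs{g(z)}\leq e^{cR\abs z}$, then
\begin{itemize}
 \item[$(1)$] $\sup_G\abs g\leq Ce^{\varepsilon c}\norm g_{L^2(G)}+Ce^{-Tc}$,
 \item[$(2)$] $\sup_G\abs g\leq Ce^{\varepsilon c}
   \max_{G'\cap(cL)^{-1}\Z^d}\abs g+Ce^{-Tc}$.
\end{itemize}
\end{lem}

\begin{proof}
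We may assume $\varepsilon\leq1$. Let $G'$ lie in the ball of radius $R'$ about $0$.
By Cauchy's estimates, the Taylor polynomial $p$ of $g$ of degree $k$ satisfies
$\abs{g-p}\leq2^{-k}e^{2cRR'}$ on $G'$. This is at most $e^{-(T+1)c}$ for
$k=\lceil ac\rceil$, where $a=a(R,R',T)$. Now $(1)$ follows from
Theorem \ref{cone theorem}, applied to $p$ with $\varepsilon/a$ in place of
$\varepsilon$.

For $(2)$, consider Lagrange interpolation in one variable at the integers
$-k<j\leq k$. On $[0,1]$ the basis polynomial of the node $j$ is bounded by
$k!^2/((k-j)!\,(k-1+j)!)\leq k$. After scaling and translation, we use this in each
variable. For $x\in G$ it shows that $\abs{p(x)}$ is at most $(2k^2)^d$ times the
maximum of $\abs p$ over the points of $(cL)^{-1}\Z^d$ whose coordinates differ from
those of $x$ by at most $k/(cL)\leq(a+1)/L$. These points lie in $G'$ if $L$ is large.
\end{proof}

Part $(1)$ shows that the assumption (\ref{weighted BM}) always holds. Indeed, let
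$f\in E_c$ satisfy $\sup_\T\abs f=1$. Then $\abs f\leq e^{ch_\Delta}$ by the
Phragm\'en--Lindel\"of principle. Cover a period cell by finitely many cubes on which
$\varphi$ oscillates by at most $\varepsilon$, and apply $(1)$ to each cube with
$T=2\sup\abs\varphi+1$. Since $\sup_\T\abs fe^{-c\varphi}\geq e^{-c\sup\abs\varphi}$,
the error term can be absorbed for large $c$. This gives (\ref{weighted BM}) with
$3\varepsilon$ in place of $\varepsilon$.

\begin{lem}\label{regularity}
For $t,\varepsilon>0$ there are a compact set $\Omega'\subset\Omega$ and a bounded open
set $U\supset\overline\Omega$ in $\C^d$ with the following property. If
$0\leq s\leq t$, and a psh function $u\leq2h$ on $\C^d$ satisfies $u\leq-s$ on
$\Omega'$, then $u\leq-s+\varepsilon$ on $U$.
\end{lem}

\begin{proof}
Let $Q$ be one of the parallelepipeds in the cone condition, and take affine
coordinates in which $Q=[-1,1]^d$. On the polydisc of radius $3$ we have $u+s\leq C$,
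where $C$ does not depend on $Q$, $u$ or $s$. Put $I=[-1+\eta,1-\eta]$. The sets $I^d$
which come from the various $Q$ lie in one compact set $\Omega'\subset\Omega$.

In the disc of radius $3$ slit along $I$, consider the harmonic measure of the outer
circle. Let $\omega(\eta)$ be its supremum over the $2\eta$-neighborhood $I'$ of $I$.
Then $\omega(\eta)\to0$ as $\eta\to0$. The two-constants theorem, applied to one
variable after another, gives $u+s\leq dC\omega(\eta)$ on $(I')^d$. Choose $\eta$
small, and let $U$ be the union of the sets $(I')^d$.
\end{proof}

In particular $u_s\leq-s+\varepsilon$ on $U$. We now approximate $u_s$ by periodic
envelopes. Consider polytopes $\Delta_j$ and integers $L_j$ as in section 2, and
continuous $2\pi L_j\Z^d$-periodic functions $\chi_j:\R^d\to[0,1]$, for $j\geq2$. We
call these data an {\em approximating sequence} if the following conditions hold.
\begin{itemize}
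 \item[(a)] $(1-1/j)\overline\Gamma\subset\Delta_j\subset(1+1/j)\overline\Gamma$ and
   $L_j\to\infty$.
 \item[(b)] On each compact subset of $\Omega$ we have $\chi_j=1$ for large $j$.
 \item[(c)] For each neighborhood $U$ of $\overline\Omega$, the support of $\chi_j$
   lies in $U+2\pi L_j\Z^d$ for large $j$.
\end{itemize}
Let $\T_j$ be the corresponding torus, and let $v_{j,s}$ be the envelope $v_\varphi$
for $\varphi=-s\chi_j$. Put
\begin{equation*}
 \Theta_j(s):=\int_{\T_j}\chi_j\MA(v_{j,s}).
\end{equation*}

\begin{prop}\label{convergence of masses}
The function $\Theta$ is continuous on $(0,\infty)$. For every approximating sequence
and every $t>0$,
\begin{equation*}
 \int_0^t\Theta_j(s)\,ds\to\int_0^t\Theta(s)\,ds .
\end{equation*}
\end{prop}

\begin{proof}
Fix $0<\varepsilon<s\leq t$, and take $\Omega'$ and $U$ from Lemma \ref{regularity}.

{\em Claim}: $v_{j,s}\to u_s$ locally uniformly on $\C^d$.

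{\em Proof of the claim.}
Let $v$ be a competitor for $v_{j,s}$. Since $v\leq0$ on $\R^d$, the
Phragm\'en--Lindel\"of principle gives $v\leq h_{\Delta_j}\leq(1+1/j)h$. For large $j$
we have $v\leq-s$ on $\Omega'$, by (b). Hence
\begin{equation}\label{below on U}
 v_{j,s}\leq-s+\varepsilon\qquad\text{on }U.
\end{equation}
So $(v_{j,s}-\varepsilon-s/j)/(1+1/j)$ is a competitor for $u_s$, and
\begin{equation*}
 v_{j,s}\leq(1+1/j)u_s+\varepsilon+s/j .
\end{equation*}

For the lower bound choose $a>0$ with $a\sum_i\abs{\Im z_i}\leq h(z)$. For $0<\eta<1$
put
\begin{equation*}
 \psi(z):=\eta\sum_{i=1}^d\log\abs{\frac{\sin(a\eta z_i)}{a\eta z_i}},\qquad
 \widetilde u:=(1-\eta)u_s+\psi-\eta s-\varepsilon .
\end{equation*}
We have $\psi\leq\eta^2h$. So $\widetilde u\leq(1-\eta+\eta^2)h\leq h_{\Delta_j}$ for
large $j$. Also $\widetilde u\leq-s$ on $U\cap\R^d$, and $\widetilde u(z)\to-\infty$ as
$z\to\infty$ with $\Im z$ bounded. The function
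\begin{equation*}
 v(z):=\max\Big\{-s,\ \sup_{k\in\Z^d}\widetilde u(z+2\pi L_jk)\Big\}
\end{equation*}
is therefore locally a maximum of finitely many psh functions. It is periodic and at
most $h_{\Delta_j}$. For large $j$ it equals $-s$ on $U\cap\R^d$, because
$L_j\to\infty$. By (c) we get $v\leq-s\chi_j$ on $\R^d$. Thus
$v_{j,s}\geq\widetilde u$ for large $j$. As $\eta\to0$, $\psi$ tends to $0$ uniformly on
compact sets. Since $\varepsilon$ is arbitrary, the claim follows.

The measure $\MA(v_{j,s})$ is concentrated on the real points where
$v_{j,s}=-s\chi_j$. By (\ref{below on U}), for large $j$ its restriction to $U$ is
concentrated on $\{\chi_j\geq1-\varepsilon/s\}$. By (c), any given compact subset of
$U\setminus\overline\Omega$ therefore has no mass for large $j$. The claim gives
$\MA(u_s)=0$ on $U\setminus\overline\Omega$. Take a continuous function
$0\leq\zeta\leq1$ with compact support in $U$ which equals $1$ near $\overline\Omega$.
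Then
\begin{equation*}
 \Theta(s)=\int\zeta\MA(u_s).
\end{equation*}
The same $\zeta$ serves for all $s\in(\varepsilon,t]$, so $\Theta$ is continuous. For
large $j$ we also have
\begin{equation*}
 (1-\varepsilon/s)\int\zeta\MA(v_{j,s})\leq\Theta_j(s)\leq\int\zeta\MA(v_{j,s}).
\end{equation*}
Letting $j\to\infty$ and then $\varepsilon\to0$, we get $\Theta_j(s)\to\Theta(s)$.
Finally $-t\leq v_{j,s}\leq2h$, so by (c) the numbers $\Theta_j(s)$ are bounded
uniformly for large $j$ and $0<s\leq t$. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counting}]
First fix $\Delta$ and $L$ as in section 2, with $L$ so large that $\overline\Omega$
embeds in $\T$. Let $J_c:E_c\to L^2(\Omega)$ be the restriction map, where $E_c$ has
the norm of $L^2(\T)$. Let $\cN'_c(s)$ be the number of its singular values which
exceed $e^{-sc}$. Since $\norm{J_c}\leq1$ and $\dim E_c=O(c^d)$,
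\begin{equation}\label{determinant}
 \log\det(1+e^{2tc}J_c^*J_c)=2c\int_0^t\cN'_c(s)\,ds+O(c^d).
\end{equation}
For a continuous function $\chi$ on $\T$, let $G_c(t,\chi)$ be the logarithm of the
Gram determinant, in $L^2(e^{2ct\chi}dx)$, of an orthonormal basis of $E_c$. It vanishes
for $t=0$. Its derivative in $t$ is $2c\int\chi B_c\,dx$, where $B_c$ is formed with
$\varphi=-t\chi$. By Theorem \ref{BBW} and dominated convergence,
\begin{equation}\label{energy}
 \frac{d!}{2c^{d+1}}\,G_c(t,\chi)\to\int_0^t\!\int_\T\chi\MA(v_{-s\chi})\,ds
 \qquad(c\to\infty,\ c\in q\Z).
\end{equation}
If $0\leq\chi^-\leq\mathbf 1_\Omega\leq\chi^+$, then
$e^{2ct\chi^-}\leq1+e^{2ct}\mathbf 1_\Omega\leq2e^{2ct\chi^+}$. So
(\ref{determinant}) shows that all the limit points of
\begin{equation*}
 d!\,c^{-d}\int_0^t\cN'_c(s)\,ds
\end{equation*}
lie between the limits (\ref{energy}) for $\chi^-$ and for $\chi^+$. The condition
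$c\in q\Z$ can be dropped here, because the spaces $E_c$, and hence the numbers
$\cN'_c(s)$ for $s\geq0$, increase with $c$.

Next we compare $\cN'_c$ with $\cN_c$. For $f\in L^2(\Omega)$ put
$g(\xi)=\int_\Omega f(x)e^{-icx\cdot\xi}dx$. This is an entire function with
$\abs{g(\xi)}\leq\abs\Omega^{1/2}\norm fe^{cR\abs\xi}$, where $R=\sup_\Omega\abs x$.
Moreover
\begin{equation*}
 \norm{A_c^*f}^2=\int_\Gamma\abs g^2,\qquad
 \norm{J_c^*f}^2=(2\pi L)^{-d}\sum_{\xi\in\Delta\cap(cL)^{-1}\Z^d}\abs{g(\xi)}^2 .
\end{equation*}
Fix $t$ and put $T=t+1$. If $\overline\Gamma$ lies in the interior of $\Delta$ and $L$
is large, Lemma \ref{sampling} $(2)$ gives, for every $\varepsilon>0$,
\begin{equation*}
 \norm{A_c^*f}\leq Ce^{\varepsilon c}\norm{J_c^*f}+Ce^{-Tc}\norm f .
\end{equation*}
By the max-min principle, $\cN_c(s)\leq\cN'_c(s+2\varepsilon)$ for $0\leq s\leq t$ and
large $c$. If instead $\Delta\subset\overline\Gamma$, we apply
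Lemma \ref{sampling} $(1)$ to each of the $O(c^d)$ terms of the sum. In the same way we
get $\cN'_c(s)\leq\cN_c(s+2\varepsilon)$. As $\varepsilon$ is arbitrary, we have proved
\begin{equation*}
 \limsup_{c\to\infty}\frac{d!}{c^d}\int_0^t\cN_c(s)\,ds
 \leq\int_0^t\!\int_\T\chi^+\MA(v_{-s\chi^+})\,ds
\end{equation*}
in the first case. In the second case we have the reverse inequality for the lower
limit, with $\chi^-$ in place of $\chi^+$.

In each of the two cases the data $(\Delta,L,\chi^\pm)$ can run through an
approximating sequence. Proposition \ref{convergence of masses} then gives
\begin{equation*}
 \lim_{c\to\infty}\frac{d!}{c^d}\int_0^t\cN_c(s)\,ds=\int_0^t\Theta(s)\,ds
 \qquad(t>0).
\end{equation*}
Since $\cN_c$ is non-decreasing and $\Theta$ is continuous,
$d!\,c^{-d}\cN_c(t)\to\Theta(t)$ for every $t>0$. By the continuity of $\Theta$, the
factor $(c/2\pi)^d$ in (\ref{lambda and sigma}) does not affect this limit.
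\end{proof}

\section{Eigenvalue clusters of the Landau Hamiltonian}

The passage from $H$ to Toeplitz operators is standard; see \cite{RW02}, \cite{MR03}
and \cite{PR07}. We recall it in the form which we need. For a compact self-adjoint
operator $X$, let $n_+(\lambda;X)$ be the number of its eigenvalues larger than
$\lambda$.

\begin{lem}\label{Birman Schwinger}
Let $\Lambda_0$ be an isolated point of the spectrum of a self-adjoint operator $H_0$,
with spectral projection $P$. Let $W\geq0$ be bounded, and assume that
$W^{1/2}(H_0-i)^{-1}$ is compact. Fix a small $\tau>0$, and let $N_\pm(\lambda)$ be the
number of eigenvalues of $H_0\pm W$ in $\Lambda_0\pm(\lambda,\tau)$. Then there is a
constant $C$ such that, for $0<\lambda<\tau$,
\begin{equation*}
 n_+(2\lambda;PWP)-C\leq N_\pm(\lambda)\leq n_+(\lambda/2;PWP)+C .
\end{equation*}
\end{lem}

\begin{proof}
The compact operator $X(\lambda)=\mp W^{1/2}(H_0-\Lambda_0\mp\lambda)^{-1}W^{1/2}$
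decreases in $\lambda\in(0,\tau]$. By the Birman--Schwinger principle,
$N_\pm(\lambda)-n_+(1;X(\lambda))$ is bounded. We have
$X(\lambda)=\lambda^{-1}W^{1/2}PW^{1/2}+Y(\lambda)$, where $Y(\lambda)$ is compact and
depends continuously on $\lambda\in[0,\tau]$. So $n_+(1/2;\pm Y(\lambda))$ is bounded,
and Weyl's inequalities give the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Landau}]
Let $F$ be the Fock space of entire functions in $L^2(\pi^{-d}e^{-\abs z^2}dz)$. Let
$I$ be the set of the $\kappa$ multi-indices which give $\Lambda$. The eigenspace of
$\Lambda$ consists of the functions
\begin{equation*}
 u=e^{-\abs z^2/2}\sum_{\beta\in I}(\beta!)^{-1/2}(\overline z-\partial)^\beta f_\beta,
 \qquad f_\beta\in F,
\end{equation*}
and $\norm u^2$ is a constant multiple of $\sum\norm{f_\beta}_F^2$. For a finite union
of balls $G$ put
\begin{equation*}
 t_G[u]:=\sum_{\beta\in I}\int_G\abs{f_\beta}^2 .
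\end{equation*}
The reproducing kernel of $F$ is $e^{z\cdot\overline w}$. So the eigenvalues of the form
$t_G$ are the numbers $\sigma_n(1)$ for $\mu=\nu=\mathbf 1_G\,dz$, each repeated $\kappa$
times. By Theorem \ref{Main Theorem}, the $n$-th of them is
\begin{equation}\label{model}
 \Big(\frac{\gamma_d\,\delta(\overline G)^2+o(1)}m\Big)^m,\qquad
 m=(d!\,n/\kappa)^{1/d}.
\end{equation}

Given $\varepsilon>0$, take $\Omega'$ and $U$ from Theorem \ref{cone theorem} with
density $1$. Choose finite unions of balls with
\begin{equation*}
 \Omega'\subset G_1\Subset G_2\Subset\Omega\Subset G_3\Subset G_4\Subset U .
\end{equation*}
Then $\tau_\alpha(\overline G_4)\leq Ce^{\varepsilon\abs\alpha}\tau_\alpha(\overline G_1)$,
and Theorem \ref{Zaharjuta} gives
\begin{equation}\label{sandwich}
 \delta(\overline G_1)\leq\delta(\overline\Omega)\leq\delta(\overline G_4)
 \leq e^\varepsilon\delta(\overline G_1).
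\end{equation}

We claim that every $u$ in the eigenspace satisfies
\begin{equation}\label{local norms}
 t_{G_1}[u]\leq C\norm u^2_{L^2(G_2)},\qquad\norm u^2_{H^1(G_3)}\leq C\,t_{G_4}[u].
\end{equation}
The second inequality follows from Cauchy's estimates. For the first, note that two
distinct elements of $I$ are never comparable coordinatewise, since all $b_j$ are
positive. Hence $\bar\partial^\beta(e^{\abs z^2/2}u)=(\beta!)^{1/2}f_\beta$ for
$\beta\in I$. Write $f_\beta$ as its convolution with a smooth radial function of
integral $1$ and small support. Integration by parts then gives
$\sup_{G_1}\abs{f_\beta}\leq C\norm u_{L^2(G_2)}$.

In the cases $(1)$ and $(2)$ we take $H_0=H$, $\Lambda_0=\Lambda$ and $W=V$. By
(\ref{local norms}),
\begin{equation}\label{two sided}
 C^{-1}t_{G_1}[u]\leq(Wu,u)\leq C\,t_{G_4}[u]
\end{equation}
on the eigenspace.

In the case $(3)$ we compare resolvents, as in \cite{PR07}. Let $H_D$ be the Dirichlet
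operator, with form domain $\mathcal D$, and let $\mathfrak h$ be the quadratic form of
$H$. Take $H_0=H^{-1}$, $\Lambda_0=\Lambda^{-1}$ and $W=H^{-1}-(H_D^{-1}\oplus0)$. For
$f\in L^2$, the function $(H_D^{-1}\oplus0)f$ is the $\mathfrak h$-orthogonal projection
of $H^{-1}f$ onto $\mathcal D$. Therefore
\begin{equation*}
 (Wf,f)=\min_{v\in\mathcal D}\mathfrak h[H^{-1}f-v].
\end{equation*}
Every $v\in\mathcal D$ vanishes on $\Omega$, and $H$ has a positive lower bound. On the
other hand we may take $v=(1-\zeta)H^{-1}f$, where $\zeta\in C_0^\infty(G_3)$ equals $1$
near $\overline\Omega$. This gives
\begin{equation*}
 C^{-1}\norm{H^{-1}f}^2_{L^2(\Omega)}\leq(Wf,f)\leq C\norm{H^{-1}f}^2_{H^1(G_3)} .
\end{equation*}
So $W$ is compact, by elliptic regularity, and (\ref{two sided}) holds again. The
eigenvalues of $H_0-W$ just below $\Lambda^{-1}$ are the reciprocals of those of $H_D$
just above $\Lambda$, and the corresponding distances are comparable.

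In all three cases, Lemma \ref{Birman Schwinger} and (\ref{two sided}) place $e_n$
between the eigenvalues of $t_{G_1}$ and of $t_{G_4}$, up to a constant factor and a
bounded shift of $n$. Such changes do not affect (\ref{model}). By (\ref{sandwich}),
letting $\varepsilon\to0$ gives the formula for $e_n$.

Finally put $a=\gamma_d\,\delta(\overline\Omega)^2$. For the last $n$ with
$e_n>e^{-E}$ we have $m(\log m-\log a+o(1))=E$. Hence
$\log m=\log E-\log\log E+o(1)$, and
\begin{equation*}
 m=\frac E{\log E}\Big(1+\frac{\log\log E+\log a+o(1)}{\log E}\Big).
\end{equation*}
Substituting this in $n=\kappa m^d/d!$ completes the proof.
\end{proof}

\section{A polynomial inequality under the cone condition}

It remains to prove Theorem \ref{cone theorem}. We use the Remez inequality in several
variables.

\begin{thm}[Brudnyi--Ganzburg \cite{BG73}]\label{Remez}
Let $Q\subset\R^N$ be a convex body, let $S\subset Q$ have positive measure, and put
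$s=(1-\abs S/\abs Q)^{1/N}$. Every real polynomial $f$ of degree at most $k$ satisfies
\begin{equation*}
 \sup_Q\abs f\leq T_k\Big(\frac{1+s}{1-s}\Big)\sup_S\abs f
 \leq\Big(\frac{1+\sqrt s}{1-\sqrt s}\Big)^k\sup_S\abs f ,
\end{equation*}
where $T_k$ is the Chebyshev polynomial.
\end{thm}

\begin{proof}[Proof of Theorem \ref{cone theorem}]
Let $N=d$ or $N=2d$ be the real dimension of $\Omega$. We regard $p\in\Pol_k$ as a
polynomial in $N$ real variables. Given $\eta>0$, choose a compact set
$\Omega'\subset\Omega$ and $a>0$ such that $\abs{\Omega\setminus\Omega'}\leq\eta$ and
$V\geq a$ on $\Omega'$. Normalize $p$ by $\int_{\Omega'}\abs p^2V\,dx=1$, and put
\begin{equation*}
 S:=\{x\in\Omega'\mid\abs{p(x)}^2\leq1/(a\eta)\}.
\end{equation*}
By Chebyshev's inequality $\abs{\Omega\setminus S}\leq2\eta$. Let $Q$ be any of the
parallelepipeds in the cone condition. Apply Theorem \ref{Remez} to $\abs p^2$ and
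$S\cap Q$. If $\eta$ is small in terms of $\varepsilon$ and $Q_0$, we get
\begin{equation*}
 \sup_Q\abs p\leq(a\eta)^{-1/2}e^{\varepsilon k/2}.
\end{equation*}
Take affine coordinates in which $Q=[-1,1]^N$. By Bernstein's lemma, a polynomial of
degree at most $k$ in one variable which is bounded by $1$ on $[-1,1]$ is bounded by
$r^k$ inside the ellipse with foci $\pm1$ whose semi-axes have sum $r$. We use this in
each variable with $r=e^{\varepsilon/(2N)}$. It follows that
$\abs p\leq(a\eta)^{-1/2}e^{\varepsilon k}$ on a neighborhood of $Q$ in $\C^N$ which
does not depend on $p$ or $k$. If $N=2d$ we keep only the real points of this
neighborhood. In both cases we obtain a neighborhood of $Q$ in $\C^d$, and we let $U$ be
the union of these over all $Q$.
\end{proof}

\end{document}
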